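\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\dot\partial}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bc}{\mathbf c}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Stationary vacuum Finsler spacetimes]{On the cones and rigidity of\\ stationary vacuum Finsler spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stationary, asymptotically flat, four-dimensional Finsler spacetimes which are smooth up to their light cones are studied, with no assumption of spherical symmetry or of Berwald type. The norm at infinity is arbitrary a priori. We prove that, if the Ricci curvature vanishes and the mass does not, then this norm is quadratic and the metric differs from a Lorentzian one by a term which decays faster than any power of the radius. This term is zero near infinity for metrics built analytically from finitely many tensor fields.

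Thus, smooth Ricci-flat Finsler gravity yields no correction to General Relativity at any order in the far field of a stationary body. For the variational equation of Pfeifer and Wohlfarth, corresponding results are obtained for the cone structure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Javaloyes and S\'anchez \cite{JS} developed a notion of Finsler spacetime in which the metric $L$ is smooth, with non-degenerate fundamental tensor, up to the light cone. They showed that this requirement leaves plenty of room: every strong cone structure comes from such a metric, and stationary examples can be constructed at will. It is a different matter whether this room survives the field equations. The basic test is the field of an isolated body, where three questions arise:
\begin{enumerate}[(i)]
\item can the light cone at infinity be non-quadratic?
\item if it is quadratic, can the norm at infinity still break Lorentz invariance?
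\item if that norm is Lorentzian, can the field contain Finslerian corrections to the solutions of General Relativity?
\end{enumerate}
The two main vacuum equations are Rutz's $\Ric=0$ \cite{Ru} and the variational equation $\EE(L)=0$ of Pfeifer and Wohlfarth \cite{PW,HPV}; see \cite{Sa} for a survey. Finslerian versions of the Schwarzschild field have been sought since \cite{Ru}, and their observable effects have been analyzed \cite{LPH}. On the side of rigidity, the closest result we know is the Birkhoff theorem of Voicu, Pfeifer and Cheraghchi \cite{VPC}, which assumes both spherical symmetry and the Berwald condition (see Appendix \ref{s_app}).

We consider stationary ends on which $L$ tends at the Newtonian rate $1/r$ to an arbitrary Lorentz-Minkowski norm $L_0$, the {\em model} (Def.~\ref{d_end}). The end is {\em massive} when the Newtonian potential has a non-zero $1/r$ term. For Rutz's equation, all three questions have a negative answer.

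\begin{thm}[Rigidity of isolated bodies]\label{t_main}
Let $(M,L)$ be a massive stationary end which is smooth up to its cones and satisfies $\Ric=0$. Let $h$ be the Lorentzian metric obtained by evaluating the fundamental tensor at the Killing field $K$. Then:
\begin{enumerate}
\item The model $L_0$ is a Lorentzian scalar product (Th.~\ref{t_lorentz}).
\item $L-h$ and the Ricci tensor of $h$ decay, with all their derivatives, faster than any power of $r$ (Th.~\ref{t_hair}).
\item If $L$ is an analytic expression in finitely many smooth tensor fields (Def.~\ref{d_tens}), or is analytic at infinity, then $L=h$ for large $r$ (Th.~\ref{t_exact}).
\item If $L$ is spherically symmetric, it is the Schwarzschild metric up to a remainder as in (2) (Cor.~\ref{c_birk}).
\end{enumerate}
\end{thm}

Part of this rigidity is independent of the choice of the field equation, and part of it is independent of the regularity at the cones.

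\begin{thm}[Rigidity of the cones]\label{t_main2}
Let $(M,L)$ be a stationary end with model $L_0$.
\begin{enumerate}
\item Assume that $L$ is smooth up to its cones and that $\Ric$ vanishes on lightlike vectors, as happens under both equations. If the end bends light, then the cone of $L_0$ is quadratic (Th.~\ref{t_cone}).
\item Assume that $L$ is smooth up to its cones, has an expansion in powers of $1/r$ with Lorentzian model, and satisfies $\EE(L)=0$. Then, to all orders in $1/r$, it agrees with a solution of Einstein's vacuum equation up to a term vanishing to fourth order on the cones (Th.~\ref{t_PW}).
\item Assume that the end is massive, that $\Ric=0$, and that $L_0$ is merely steep (Def.~\ref{d_norm}). Then the cone of $L_0$ is quadratic and $L_0$ is rotationally symmetric about $K$ (Th.~\ref{t_iso}). So, a steep model which carries two such bodies in relative motion is Lorentzian (Cor.~\ref{c_two}).
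\end{enumerate}
\end{thm}

Let us state what is not proved. We do not know whether the rapidly decaying remainder in Th.~\ref{t_main}~(2) always vanishes near infinity. For the variational equation, we exclude neither non-quadratic models with a quadratic cone nor the fourth order term in Th.~\ref{t_main2}~(2). However, Th.~\ref{t_main} applies to that equation whenever the mean Landsberg tensor vanishes, since it then reduces to $\Ric=0$ \cite[Theorem C]{JSV}.

In Section \ref{s2}, the setting is fixed and the linearized Ricci curvature is integrated along straight lines. In Section \ref{s3}, we find that the deflection of geodesics by the body is the gradient of a logarithm. Its singularity at zero impact parameter forces the Fubini-Pick form of the cone to vanish, and then forces $L_0$ to be rotationally symmetric.

In Section \ref{s4}, the terms which are quadratic in the mass reduce to an ordinary differential equation for $L_0$, whose only regular solutions are quadrics. In Section \ref{s5}, an identity of Bianchi type and a Liouville theorem on the closed cone remove the non-Lorentzian part of $L$ order by order. Section \ref{s6} treats the variational equation, and Appendix \ref{s_app} compares our results with previous ones.

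\section{Stationary ends}\label{s2}

Throughout, $V$ is a real vector space of dimension $4$ and smooth means $C^\infty$. The indices $i,j$ run from $0$ to $3$ and $a,b$ from $1$ to $3$. The Laplacian of the unit sphere $S^2$ is denoted $\Delta_S$.

\subsection{Norms and their duals}
A {\em Lorentz-Minkowski norm} is a smooth, positive, two-homogeneous function $L_0=F_0^2$ on an open convex cone $A_0\subset V$ whose fundamental tensor $g_y=\frac12\Hess_yL_0$ has signature $(+,-,-,-)$ \cite[\S3.1]{JS}. We always assume that the closure of $A_0$ contains no line and that $L_0$ tends to zero at the cone $\C_0=\partial A_0\setminus\{0\}$. Put $\bar A_0=A_0\cup\C_0$, and let $C_y$ be the Cartan tensor, one quarter of the third derivative of $L_0$. Fix $K\in A_0$ and linear coordinates $y=(y^0,\by)$ with $K=(1,\mathbf 0)$.

\begin{defi}\label{d_norm}
$L_0$ is {\em proper} if it extends smoothly across $\C_0$ with non-degenerate fundamental tensor. It is {\em steep} if $F_0(y+tK)/t\to\infty$ as $t\searrow0$, for all $y\in\C_0$.
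\end{defi}

Proper norms are steep, because they satisfy $g_y(y,K)>0$ on $\C_0$ \cite[\S3.1]{JS}. So are Bogoslovsky's norms, and those for which some power $F_0^k$, $k>1$, is a smooth defining function of $\C_0$.

On the cone of the covectors which are positive on $\bar A_0$, put $F^*(p)=\min_{A_0}p/F_0$. The Legendre map $y\mapsto g_y(y,\cdot)$ is a diffeomorphism from $A_0$ onto this cone. It carries $L_0$ to $H=(F^*)^2$, and $\frac12\Hess H=g_y^{-1}$. We encode $L_0$ in the function
\[
z(q)=F^*(1,-q),
\]
defined on a bounded convex domain $\Omega\subset\R^3$. Its Hessian is negative definite, with inverse $(z^{ab})$, and its maximum $z_0$ is attained at the point corresponding to $K$. The unit vector corresponding to $q$ has spatial part $\by=-\nabla z$. If $L_0$ is steep, then $z\to0$ at $\partial\Omega$. If it is proper, then $z^2$ is a smooth defining function of $\partial\Omega$. The cone $\C_0$ is quadratic if and only if $\Omega$ is an ellipsoid.

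\subsection{Asymptotic flatness and field equations}
Write $x=(x^0,\bx)$ and $r=|\bx|$. All the functions of $(x,y)$ below are independent of $x^0$ and homogeneous in $y$. We write $\varphi\in S^{-m}$ if
\[
\partial_x^\alpha\partial_y^\beta\varphi=O(r^{-m-|\alpha|})\qquad\text{for all }\alpha,\beta,
\]
locally uniformly in $y$, and we put $S^{-\infty}=\bigcap_mS^{-m}$.

\begin{defi}\label{d_end}
An (asymptotically flat) {\em stationary end} with {\em model} $L_0$ and Killing field $K$ is a Lorentz-Finsler metric $L$ on $M=\{x\in V:r>R\}$, independent of $x^0$, such that
\begin{equation}\label{e_af}
L-L_0-f\in S^{-1-\epsilon}
\end{equation}
for some $\epsilon\in(0,1)$ and some smooth $f$ which is homogeneous of degree $-1$ in $\bx$. In general, \eqref{e_af} is required only on $A_0$. The end is {\em smooth up to its cones}, or {\em proper}, if $L_0$ is proper and $L$ extends smoothly to a fixed conic neighborhood of $\bar A_0$ where \eqref{e_af} holds. It is {\em massive} if $f(\cdot,K)\not\equiv0$.
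\end{defi}

Let $\partial_i=\partial/\partial x^i$, $\dv_i=\partial/\partial y^i$ and $X=y^i\partial_i$. With $g_L$ the fundamental tensor of $L$, the spray and the Ricci curvature are \cite{Sh}
\begin{gather*}
G^i=\tfrac14g_L^{ij}(X\dv_jL-\partial_jL),\\
\Ric=2\partial_iG^i-X\dv_iG^i+2G^j\dv_j\dv_iG^i-\dv_jG^i\,\dv_iG^j .
\end{gather*}
The variational vacuum equation, written as in \cite{PV} and multiplied by $L$, is
\begin{equation}\label{e_PW}
\EE(L):=L\,g_L^{ij}\big(\dv_i\dv_j\Ric+4\dv_i\nabla P_j-2\nabla\dv_iP_j\big)-6\Ric=0 .
\end{equation}
Here $\nabla$ is the covariant derivative along the spray, and $P_i=\nabla(g_L^{jk}C^L_{ijk})$ is the mean Landsberg tensor, $C^L$ being the Cartan tensor of $L$. For proper metrics, \eqref{e_PW} implies $\Ric=0$ on lightlike vectors.

\subsection{The linearized Ricci curvature}
The linearization of $\Ric$ at $L_0$ is $-\frac14\LL$, where
\[
\LL w=X\dv_i\Gamma^i-2\partial_i\Gamma^i,\qquad \Gamma^i=g^{ij}(X\dv_jw-\partial_jw).
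\]
Consider the operators
\[
\Delta=\dv_i\,g^{ij}\dv_j,\qquad D=g^{ij}\partial_i\dv_j+\tfrac12(\dv_ig^{ij})\partial_j,\qquad\Box=g^{ij}\partial_i\partial_j .
\]
If $w=Xu$, then $\Gamma^i=X^2(g^{ij}\dv_ju)$. Using $[\dv_i,X]=\partial_i$, we obtain
\begin{equation}\label{e_comm}
\LL X=X^3\Delta,\qquad[\Delta,X]=2D,\qquad[D,X]=\Box .
\end{equation}
In the variable $p=g_y(y,\cdot)$, one has $\Delta=g_{ij}\,\partial^2/\partial p_i\partial p_j$. So, for a one-homogeneous $u$, regarded as a function of $q$ by restriction to $p(K)=1$,
\begin{equation}\label{e_MA}
\Delta u=z^{-1}z^{ab}\,\frac{\partial^2u}{\partial q_a\partial q_b},
\end{equation}
which is an elliptic operator on $\Omega$.

\begin{lemma}\label{l_mom}
Let $w\in S^{-1-\epsilon}$ and $\chi(x,y)=\int_\R w(x+\tau y,y)\,d\tau$, defined when $\by\neq0$ and the line stays in the domain of $w$. Then $X\chi=0$ and, integrating along the same line,
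\[
2\Delta\chi=\int\tau^2\,\LL w\,d\tau,\qquad2D\chi=\int\tau\,\LL w\,d\tau,\qquad2\Box\chi=\int\LL w\,d\tau .
\]
\end{lemma}

\begin{proof}
Write $\chi=u^--u^+$, with $u^-=\int_{-\infty}^0w$ and $u^+=-\int_0^\infty w$. Then $Xu^\pm=w$, so $X^3\Delta u^\pm=\LL w$ by \eqref{e_comm}. Moreover, $\Delta u^\pm(x+\tau y,y)\to0$ as $\tau\to\pm\infty$. Integrating three times from these ends gives the first formula. The others follow by applying $X$, since $X\Delta\chi=-2D\chi$ and $XD\chi=-\Box\chi$.
\end{proof}

\section{First order in the mass: the cones}\label{s3}

\subsection{The deflection}
For $y\notin\R K$ and $x\notin\operatorname{span}(K,y)$, define the {\em deflection}
\[
\chi_a(x,y)=\int_\R\partial_af(x+\tau y,y)\,d\tau .
\]
By the geodesic equation, $\chi_a/2$ is the leading term of the momentum acquired by a distant geodesic with velocity $y$. A proper end {\em bends light} if the deflection does not vanish identically for $y\in\C_0$.

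Let $W_y$ be the $g_y$-orthogonal complement of $\operatorname{span}(K,y)$, a negative definite plane. Put $Q_y(x)=-g_y(w,w)$, where $w$ is the projection of $x$ on $W_y$.

\begin{prop}\label{p_log}
Assume that either $\Ric=0$ and $Z=A_0$, or the end is proper, $\Ric=0$ on lightlike vectors and $Z=\C_0$. Then there is a smooth function $\mu$ on $Z\setminus\R K$ such that, for $y$ in this set,
\begin{gather}
\chi_a=\mu(y)\,\partial_a\log Q_y,\label{e_log}\\
4\mu\,C_y(w,w,w)=g_y(w,w)\big(2\,d\mu(w)-\mu\,\lambda_y(w)\big)\qquad\forall w\in W_y,\label{e_pick}
\end{gather}
where $\lambda_y$ is the linear form $x\mapsto DQ(x,y)$.
\end{prop}

\begin{proof}
The leading term of $\Ric$ is $-\frac14\LL f$, and in the second case the cones of $L$ tend to $\C_0$. Hence $\LL f=0$ on $Z$. By Lemma \ref{l_mom}, applied to $\partial_af$,
\begin{equation}\label{e_three}
\Delta\chi_a=D\chi_a=\Box\chi_a=0\qquad\text{for }y\in Z .
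\end{equation}
For fixed $y$, the one-form $\chi_adx^a$ descends to the punctured Euclidean plane $(W_y\setminus\{0\},Q_y)$. It is exact, being a limit of exact forms. Its components are homogeneous of degree $-1$ and, by \eqref{e_three}, harmonic. Therefore it is a multiple of $d\log Q_y$, which is \eqref{e_log}. The formula $\mu=\frac12x^a\chi_a$ shows that $\mu$ is smooth.

Next, $D(\mu\,\partial_a\log Q)=0$ on $Z$. This is clear if $Z=A_0$. If $Z=\C_0$, extend $\mu$ smoothly and write $\chi_a-\mu\,\partial_a\log Q=L_0e$. Then $Xe=0$, and so $D(L_0e)=L_0De+2Xe$ vanishes on $\C_0$.

Thus $D(\mu\log Q)$ is independent of $x$. As it is homogeneous of degree $-1$, it vanishes:
\[
\mu\,g^{ij}\partial_iQ\,\dv_jQ=Q\,\big(g^{ij}\partial_iQ\,\dv_j\mu+\mu\,DQ\big).
\]
Now, $-Q_y(x)$ is the critical value in $(s,\tau)$ of the $g_y$-square of $x-sK-\tau y$. At $x=w\in W_y$ the critical point is $s=\tau=0$, so $g^{ij}\partial_iQ=-2w^j$ and $\dv_jQ=-2C_y(\partial_j,w,w)$. This gives \eqref{e_pick}.
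\end{proof}

\subsection{Quadratic cones}
We use the theorem of Maschke, Pick and Berwald \cite[Ch.~II, \S4]{NS} in the following form. Consider a connected surface in $\R^3$ with definite second fundamental form, written at each point as a graph over its tangent plane. If the cubic Taylor term is always divisible by the quadratic one, then the surface lies in a quadric.

\begin{lemma}\label{l_ell}
In Prop.~\ref{p_log}, let $t=0$ if $Z=\C_0$; if $Z=A_0$, let $0<t<z_0$ and let $L_0$ be steep. If $\mu\not\equiv0$ on $S_t=\{y\in Z:L_0(y)=t^2,\ g_y(y,K)=1\}$, then $\mu$ has no zeros on $S_t$ and the level set $\{z=t\}$ is an ellipsoid.
\end{lemma}

\begin{proof}
The Legendre map identifies $S_t$ with the closed convex surface $\{z=t\}$, and $T_yS_t=W_y$. By \eqref{e_pick}, $|d\mu|\le\mathrm{const}\,|\mu|$ on $S_t$, which gives the first assertion. For $\xi=g_y(w,\cdot)$ with $w\in W_y$, the second and third derivatives of $H$ in the direction $\xi$ are $2g_y(w,w)$ and $-4C_y(w,w,w)$. By \eqref{e_pick}, the former divides the latter. The same then holds for the Taylor terms of the graph describing the level set.
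\end{proof}

The case $t=0$ is the following result.

\begin{thm}\label{t_cone}
If a proper stationary end bends light and $\Ric=0$ on its lightlike vectors, then $\C_0$ is quadratic.
\end{thm}

\begin{lemma}\label{l_mass}
Let $f$ be homogeneous of degree $-1$ with $\LL f=0$ on $A_0$. If $f(\cdot,K)\not\equiv0$, then its deflection is non-zero for a dense set of $y\in A_0$.
\end{lemma}

\begin{proof}
At $y=K$ the operator $X$ acts as zero, so $\LL f=2\Box f$. Hence $f(\cdot,K)$ is harmonic for a Euclidean norm $\|\cdot\|$ on $\R^3$, and it equals $m/\|\bx\|$ with $m\neq0$. Then
\[
t\,\chi_a\big(x,(1,t\omega)\big)\longrightarrow m\int_\R\partial_a\|\bx+s\omega\|^{-1}ds\qquad(t\searrow0),
\]
so the deflection is not identically zero. For each $x$, the function $\chi_a(x,\cdot)$ solves $\Delta\chi_a=0$ on $\Omega$ minus a curve, which is connected. By \eqref{e_MA} and unique continuation for second order elliptic equations with smooth coefficients \cite{Ar}, it vanishes everywhere if it vanishes on an open set.
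\end{proof}

\subsection{Rotational symmetry}

\begin{thm}\label{t_iso}
Consider a massive stationary end with $\Ric=0$ and steep model. In suitable linear coordinates with $K=(1,\mathbf 0)$, the functions $L_0$ and $\mu$ depend only on $y^0$ and $|\by|$. In particular, $\C_0$ is quadratic.
\end{thm}

\begin{proof}
By Lemmas \ref{l_ell} and \ref{l_mass}, $\mu$ has no zeros on an open dense set of levels of $z$, and all the levels are ellipsoids by continuity. Their support functions are
\[
\sigma(z,\omega)=\bc(z)\cdot\omega+T_z(\omega,\omega)^{1/2},\qquad\omega\in S^2,
\]
with $T_z$ positive definite. Use $(z,\omega)$ as coordinates on $\Omega$ minus the maximum point; note that $\omega=\by/|\by|$. Primes will denote $z$-derivatives, $\nabla$ the gradient on $S^2$, and $R=\nabla^2\sigma+\sigma\,\mathrm{Id}$. We have $q=\nabla\sigma+\sigma\omega$, and the Euclidean gradient of $z$ is $\omega/\sigma'$. Therefore,
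\[
\Hess z=\frac{R-\sigma''dz^2}{\sigma'},\qquad|\det\Hess z|\,dq=\frac{|\sigma''|}{\sigma'^4}\,dz\,d\omega ,
\]
with $\sigma',\sigma''<0$. The cofactor matrix of $\Hess z$ is divergence-free. So, by \eqref{e_MA}, $\Delta$ is a non-vanishing multiple of
\[
Pu=\big(|\sigma'|^{-3}u'\big)'+\operatorname{div}\big(\varrho R^{-1}\nabla u\big),\qquad\varrho=|\sigma''||\sigma'|^{-3}.
\]
Up to a factor depending only on $y$, the form $Q_y$ is $R$ applied to the projection of $\bx$ on $\omega^\perp$. Thus we can take $Q=T_z(\bx,\bx)T_z(\omega,\omega)-T_z(\bx,\omega)^2$. By \eqref{e_log} and \eqref{e_three},
\begin{equation}\label{e_P}
P(\mu\log Q)\ \text{ is independent of }\bx .
\end{equation}
Rescaling $\bx$ gives $P\mu=0$.

{\em The ellipsoids are homothetic.} Where $\mu\ne0$, the terms of \eqref{e_P} with denominator $Q^2$ show that $Q$ divides $|\sigma'|^{-3}Q'^2+\varrho R^{-1}(\nabla Q,\nabla Q)$ as a polynomial in $\bx$. Given such a level, choose coordinates in which $T_z=\mathrm{Id}$ on it. Then $R=\mathrm{Id}$ and $|\nabla Q|^2=4(\bx\cdot\omega)^2Q$. As $Q$ is irreducible over $\R$, it divides $Q'$. This says that the restriction of $T'_z$ to each plane $\omega^\perp$ is a multiple of the identity, so $T_z'$ is proportional to $T_z$. Consequently, in fixed coordinates, $T_z=n(z)^2\mathrm{Id}$ for all $z$, and $\sigma=n+\bc\cdot\omega$.

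{\em The ellipsoids are concentric.} Now $R=n\,\mathrm{Id}$, and we can take $Q=|\bx|^2-(\bx\cdot\omega)^2$, for which $\Delta_S\log Q=-2$. Then \eqref{e_P} gives $2\varrho\nabla\mu+\mu\nabla\varrho=0$, that is, $\mu=\phi(z)\varrho^{-1/2}$. The equation $P\mu=0$ becomes
\begin{equation}\label{e_center}
n\Big(|\sigma'|^{-3}\big(\phi\,|\sigma'|^{3/2}|\sigma''|^{-1/2}\big)'\Big)'=\phi\,\Delta_S\big(|\sigma''|^{1/2}|\sigma'|^{-3/2}\big).
\end{equation}
Suppose that $\bc''\neq0$ and $\phi\neq0$ on an interval. Both sides of \eqref{e_center} are algebraic in $\omega$. We continue them to the complex sphere and compare their singularities along the conic $\{\sigma''=0\}$. On this conic $\nabla\sigma''\cdot\nabla\sigma''=|\bc''|^2-n''^2$, which is non-zero because $\sigma''<0$ on $S^2$. After shrinking the interval, there are two cases.

If the affine functions $\sigma'$ and $\sigma''$ of $\omega$ are never proportional, the right side is singular of exact order $3/2$. The left side has order $5/2$ unless $\sigma'''$ vanishes on the conic. So $\sigma'''/\sigma''$ is independent of $\omega$ on the whole interval. But then the left side has order at most $1/2$, a contradiction.

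If they are always proportional, then $\sigma'$ is a function of $z$ times a function of $\omega$. The left side has order at most $2$ and the right side has exact order $3$, again a contradiction.

Hence $\bc=\bc_0+z\bc_1$, and a linear change of $y^0$ makes $\bc_0=0$. Then $\Omega$ is a ball centered at $0$, and
\[
F_0(y)=\min_z\frac{y^0-n(z)|\by|}{z}-\bc_1\cdot\by .
\]
Since $F_0$ vanishes on the rotationally symmetric cone $\C_0$, we get $\bc_1=0$. Finally, $\mu=\phi\varrho^{-1/2}$ is independent of $\omega$.
\end{proof}

\begin{cor}\label{c_two}
If a steep norm is the model of two massive Ricci-flat stationary ends with non-proportional Killing fields, then it is a Lorentzian scalar product.
\end{cor}

\begin{proof}
The norm is invariant under the stabilizers of both vectors in the connected Lorentz group of $\C_0$. These two subgroups generate the whole group.
\end{proof}

\section{Second order in the mass: Lorentz invariance}\label{s4}

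This section is devoted to the proof of the following result.

\begin{thm}\label{t_lorentz}
The model of a proper, massive stationary end with $\Ric=0$ is a Lorentzian scalar product.
\end{thm}

We use the coordinates of Th.~\ref{t_iso}, scaled so that $\Omega$ is the unit ball. Let $b=|\bx\wedge\omega|$ be the impact parameter, so that $\chi_a=\mu\,\partial_a\log b^2$.

\subsection{The Newtonian term}

\begin{lemma}\label{l_gauge}
The function $f_0=-\mu(y)|\by|/r$ is smooth on $\bar A_0$ and satisfies $\LL f_0=0$ and $f_0(\cdot,K)\neq0$. After a change of coordinates which preserves $K$, \eqref{e_af} holds on $\bar A_0$ with $f=f_0$.
\end{lemma}

\begin{proof}
For $y=(1,t\omega)$ we have $\mu|\by|=\frac12\int x^a\partial_af(\bx+s\omega,y)\,ds$, which is smooth and even in $t\in[-1,1]$. So $f_0$ is smooth, and it has the same deflection as $f$. By rotational symmetry and the harmonicity of $1/r$, we have $\LL f_0=\psi(y)X^2r^{-1}$ for some $\psi$. Lemma \ref{l_mom} gives $0=\Delta\chi_a=\psi\int\partial_ar^{-1}d\tau$, so $\psi=0$.

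Thus $\tilde f=f-f_0$ solves $\LL\tilde f=0$ and has zero deflection, and $\tilde f(\cdot,K)=0$ by Lemma \ref{l_mass}. For $w=\partial_a\tilde f$, the functions $u^\pm$ in the proof of Lemma \ref{l_mom} agree where both are defined, and at least one is defined whenever $\by\neq0$. They give a smooth function $u_a$ for $y\in\bar A_0\setminus\R K$, with $Xu_a=\partial_a\tilde f$ and $\Delta u_a=0$. It is bounded near $K$, because $\tilde f=O(|\by|)$, so the singularity there is removable.

We claim that a solution $u\in C^\infty(\bar\Omega)$ of $\Delta u=0$ is affine in $q$. In polar coordinates $q=n\omega$, the equation reads
\[
k(n)\,u_{nn}+2u_n+n^{-1}\Delta_Su=0,\qquad k=z_n/z_{nn}.
\]
As $z^2$ is a smooth defining function, $k$ is smooth at $n=1$, with $k(1)=0$ and $k_n(1)=-2$. The equation and its $n$-derivative at $n=1$ give $2u_n=-\Delta_Su$ and $\Delta_S(u_n-u)=0$. So $\Delta_S(\Delta_S+2)u=0$ on $\partial\Omega$. Thus $u$ is affine there, and the maximum principle proves the claim.

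Therefore $u_a=2p_i\zeta^i_a(x)$, with $p=g_y(y,\cdot)$ and $\zeta_a$ homogeneous of degree $-1$. The integral formulas give $\partial_bu_a=\partial_au_b$, so $\zeta_a=\partial_a\zeta$ with $\zeta=O(\log r)$. It follows that $\tilde f=2p_iX\zeta^i$, and this term is removed by the change $x\mapsto x-\zeta(x)$.
\end{proof}

\subsection{The Ricci curvature of isotropic metrics}
Consider rotationally symmetric norms depending on a parameter $\rho$, with levels $|q|^2=\nu(\rho,z)=n(\rho,z)^2$. With primes denoting $z$-derivatives, put
\begin{gather*}
\beta=\nu'/2,\qquad e=\nu''/2,\qquad N=-\beta=-nn',\qquad\DD=\beta^2-e\nu=-n^3n'',\\
u=N^{-1/2},\qquad s=\DD^{-1/2},\qquad\Theta=(\beta_\rho^2-e_\rho\nu_\rho)/\DD .
\end{gather*}
Any function $\rho(\bx)$ then defines a stationary metric.

\begin{lemma}\label{l_ric}
At the unit vector corresponding to $q\ne0$, this metric satisfies
\[
N^2\Ric=-\tfrac12\operatorname{tr}\nabla^2\nu+\tfrac32\nabla\nu\cdot\nabla\log\frac us+\Big(3\frac{\nabla^2u}u-\frac{\nabla^2s}s\Big)(q,q)-\tfrac12\Theta\,|q\wedge\nabla\rho|^2,
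\]
where $\nabla$ is now the Euclidean derivative in $\bx$ at fixed $z$.
\end{lemma}

\begin{proof}
Each side is the sum of a term linear in $\nabla^2\rho$ and a term quadratic in $\nabla\rho$, and is equivariant under rotations. So we can assume that $\rho=\rho(x^3)$, $q_2=0$ and $q_3\neq0$. Then $z,q_1,q_2$ are constant along the geodesic, whose spatial velocity is $\by=q/N$.

Consider the commuting Killing fields $zK$, $\partial_1+q_1K$ and $\partial_2$. Their projections orthogonal to the geodesic are Jacobi fields with vanishing Wronskians, and their spatial parts are $q/\beta$, $\partial_1$ and $\partial_2$. A vector orthogonal to the geodesic with spatial part $\mathbf w$ has square
\[
z^{-1}z^{ab}\mathbf w_a\mathbf w_b=-z^{-1}N\big(|\mathbf w|^2+(e/\DD)(q\cdot\mathbf w)^2\big).
\]
So, up to a constant factor, their Gram matrix is $\mathcal G=N\operatorname{diag}(\Gamma,1)$, with
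\[
\Gamma=\frac1\DD\begin{pmatrix}\nu&\beta q_1\\ \beta q_1&\DD+eq_1^2\end{pmatrix},\qquad\det\Gamma=(q_3s)^2 .
\]
The trace of the Riccati equation is $\Ric=-\frac12(\log\det\mathcal G)_{\tau\tau}-\frac14\operatorname{tr}(\mathcal G^{-1}\mathcal G_\tau)^2$, where $\tau$ is proper time. Denoting $N\,d/d\tau=q_3\,d/dx^3$ by a dot, it becomes
\[
N^2\Ric=3\,\frac{\ddot u}u-\frac{(q_3s)^{\cdot\cdot}}{q_3s}+\frac{\det\dot\Gamma}{2\det\Gamma}.
\]
The formula follows from $\dot q_3=\frac12\partial_3\nu$ and $\det\dot\Gamma=-\Theta\,q_1^2(\partial_3\rho)^2\det\Gamma$.
\end{proof}

Take $\rho=1/r$. From now on, all quantities are evaluated at $\rho=0$, and the subscripts $1,2$ denote first and second $\rho$-derivatives there. Put
\[
G=\log(u^3/s)=\tfrac12\log(n''/n'^3),\qquad j=N_1/N,
\]
and let $\theta$ be the angle between $\bx$ and $q$. The leading term of $N^2\Ric$ is $\nu G_1(3\cos^2\theta-1)r^{-3}$. If $G_1=0$, then $u_1/u=-j/2$ and $s_1/s=-3j/2$, so
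\begin{equation}\label{e_AB}
\begin{gathered}
N^2\Ric=(A+B\cos^2\theta)\,r^{-4}+O(r^{-5}),\\
A=-\tfrac12\nu_2+\tfrac32\nu_1j-\tfrac12\nu\Theta-\nu G_2,\qquad B=\nu\big(4G_2-\tfrac32j^2+\tfrac12\Theta\big).
\end{gathered}
\end{equation}

\subsection{The obstruction}
Let $\nu$ and $\nu_1$ be determined by the family $L_0+\rho\,rf_0$. By Lemma \ref{l_gauge}, they are smooth on $(0,z_0]$, $\nu_1(z_0)\neq0$ and $G_1=0$. Define $\nu_2$ on $(0,z_0)$ by the condition $A+B/4=0$, that is,
\begin{equation}\label{e_nu2}
\nu_2=3\nu_1j-\tfrac34\nu(\Theta+j^2).
\end{equation}

\begin{lemma}\label{l_obs}
With this choice, $8G_2=3j^2-\Theta$.
\end{lemma}

\begin{proof}
We work locally uniformly in $y\in A_0\setminus\R K$. Let $\tilde L$ be the metric defined by $\nu+\nu_1r^{-1}+\frac12\nu_2r^{-2}$, and let $w=L-\tilde L\in S^{-1-\epsilon}$. As $L$ is Ricci-flat, \eqref{e_AB} gives
\[
\LL w-4L_0N^{-2}(A+B\cos^2\theta)r^{-4}\in S^{-4-\epsilon}.
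\]
This relation is preserved by averaging over $SO(3)$, so assume that $w$ is invariant. Its line integral $\chi$ then depends only on $b$, $y^0$ and $|\by|$. If $\ell$ is arc length measured from the point of closest approach,
\[
\int\frac{A+B\cos^2\theta}{r^4}\,d\ell=\frac{\pi(A+B/4)}{2b^3},\qquad\int\ell^2\,\frac{A+B\cos^2\theta}{r^4}\,d\ell=\frac{\pi(A+3B/4)}{2b}.
\]
The first integral vanishes. By Lemma \ref{l_mom}, $b^{-1}\partial_b(b\,\partial_b\chi)$ is a symbol of order $-3-\epsilon$ in $b$. Since $\chi$ and $b\,\partial_b\chi$ tend to zero, $\chi$ is a symbol of order $-1-\epsilon$. Hence $\Delta\chi=O(b^{-1-\epsilon})$ at the points of closest approach, and Lemma \ref{l_mom} gives $A+3B/4=0$. So $B=0$.
\end{proof}

\begin{proof}[Proof of Th.~\ref{t_lorentz}]
Let a dot now denote $d/d\log n$, and put
\[
a=n_1/n,\qquad c=n_1'/n',\qquad d=a-c .
\]
Then $j=a+c$, $\dot a=-d$ and $\dot c=d+\dot j$. The equation $G_1=0$ says that $n_1''/n''=3c$, that is, $c=\kappa n'^2$ for a constant $\kappa$. Near $n=0$, both $j$ and $n^2a=\nu_1/2$ are smooth functions of $n^2$, and the latter is non-zero. Hence $\kappa\ne0$, so $c$ and $\dot c=2c\,nn''/n'^2$ never vanish.

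Substituting $\nu=n^2$ in the definition of $\Theta$ gives
\[
\Theta=-\frac{2cd^2}{\dot c}+2a(a+3c)=2j^2+2Y,\qquad\text{where }Y:=\frac{c\,d\,\dot j}{\dot c}.
\]
By \eqref{e_nu2}, $n_2/n=3aj-a^2-\frac98j^2-\frac34Y$. Adding its dot derivative,
\[
\frac{n_2'}{n'}=3c^2-cj-\frac{j^2}8+Z,\qquad\text{where }Z:=\tfrac34\big((j-4c)\dot j-Y-\dot Y\big).
\]
Let $U=n'^{-2}$, so that $2G=\log(-U'/2)$. At $\rho=0$ we have $U=\kappa/c$, $U_1=-2\kappa$ and
\[
U_2=U\Big(6c^2-2\frac{n_2'}{n'}\Big)=\kappa\Big(2j+\frac{j^2}{4c}-\frac{2Z}c\Big).
\]
As $2G_2=\dot U_2/\dot U$, Lemma \ref{l_obs} reads $\dot U_2=\frac14(j^2-2Y)\dot U$. Using $j-d=2c$, this simplifies to $2(Z/c)^\cdot=3\dot j$. So there is a constant $j_0$ with
\[
(j-4c)\dot j-Y-\dot Y=2c\,(j-j_0).
\]
Therefore, wherever $d\ne0$, the functions $J=j-j_0$ and $I=Y/c$ solve the homogeneous linear system
\[
\dot J=\frac{\dot c}d\,I,\qquad\dot I=\Big(\frac{j-4c}c\,\frac{\dot c}d-1-\frac{\dot c}c\Big)I-2J .
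\]
As $\log n\to-\infty$, we have $c\sim-k/n^2$ and $d\sim\dot c\sim2k/n^2$, with $k\neq0$. So $J$ and $I$ stay bounded, and the system tends to $\dot J=I$, $\dot I=-3I-2J$, whose eigenvalues are $-1$ and $-2$. Every non-zero solution is thus unbounded as $\log n\to-\infty$. Hence $j=j_0$ near $n=0$. As long as $j$ is constant, $\dot d=-2d$ and $d=2k/n^2\ne0$, so $j=j_0$ on all of $(0,z_0)$.

Then $c=j_0/2-k/n^2$, and $\nu'^2=4n^2c/\kappa$ is an affine function of $\nu$. Since $\nu'\neq0$, it follows that $\nu''$ is constant. By properness $\nu$ is smooth in $z^2$ at $z=0$, so it is affine in $z^2$. Thus $H$, and with it $L_0$, is a quadratic form.
\end{proof}

\section{Absence of Finslerian corrections}\label{s5}

From now on $L_0=\eta=(y^0)^2-|\by|^2$ and the end is proper. Homogeneous functions are identified with their restrictions to the closed ball $\mathbb B=\{y=(1,v):|v|\le1\}$, where $X=v^a\partial_a$. In this section the mass plays no role, and \eqref{e_af} can be weakened to $L-\eta\in S^{-\delta}$ for some $\delta>0$.

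Now $\Delta$ is the wave operator in $y$, and it commutes with $D$ and $\Box$. From the definitions and \eqref{e_comm},
\begin{gather}
\LL=X^2\Delta-2XD+2\Box,\qquad(X\Delta-2D)\LL=X^3\Delta^2,\label{e_bianchi}\\
\begin{aligned}
\Delta(\eta^k\varphi)&=4k(k+1+l)\eta^{k-1}\varphi+\eta^k\Delta\varphi,\\ D(\eta^k\varphi)&=2k\eta^{k-1}X\varphi+\eta^kD\varphi,
\end{aligned}\label{e_eta}
\end{gather}
where $\varphi$ is $l$-homogeneous. The operator $\LL/2$ is Fronsdal's operator for higher spin fields, as observed in \cite{To}, and the second identity in \eqref{e_bianchi} is known from that theory \cite{Fr,To}.

\subsection{A Liouville theorem and a transport lemma}

\begin{lemma}\label{l_liou}
Let $w$ be smooth and two-homogeneous on $\bar A_0$. Its distance in $C^0(\mathbb B)$ to the space of quadratic forms is at most $\mathrm{const}\,\|\Delta^2w\|_{C^2(\mathbb B)}$.
\end{lemma}

\begin{proof}
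By \eqref{e_eta}, $\Delta^k(\eta\varphi)=\eta\Delta^k\varphi$ when $\varphi$ has degree $k-3$. So $\Delta^k$ restricts to $\C_0$ on functions of degree $k-1$. Evaluating it on $(y^0)^{k-1-l}Y_l(\by)$, with $Y_l$ a harmonic polynomial of degree $l$, we find on $S^2=\partial\mathbb B$
\begin{equation}\label{e_bdry}
\Delta^2w=-\Delta_S(\Delta w),\qquad\Delta^3w=-\Delta_S(\Delta_S+2)(\Delta_S+6)w .
\end{equation}
On functions of degree $l$, and with derivatives taken in $v$,
\[
-\Delta=(\delta^{ab}-v^av^b)\partial_{v^a}\partial_{v^b}+2(l-1)v^a\partial_{v^a}-l(l-1).
\]
For $l=0$ and $l=2$, the maximum principle gives
\begin{equation}\label{e_max}
\sup_{\mathbb B}|\varphi|\le\sup_{S^2}|\varphi|+\sup_{\mathbb B}|\Delta\varphi| .
\end{equation}
Indeed, $\sqrt\eta/y^0$ and $(y^0)^2$ are barriers, since $\Delta$ maps them to functions $\ge1$ on $\mathbb B$.

Let $\varepsilon=\|\Delta^2w\|_{C^2}$. By \eqref{e_bdry}, $\Delta w=c+O(\varepsilon)$ on $S^2$ for a constant $c$, and then on $\mathbb B$ by \eqref{e_max}. Also by \eqref{e_bdry}, $w=w_0+O(\varepsilon)$ on $S^2$ for a quadratic form $w_0$ with $\Delta w_0=0$. Now apply \eqref{e_max} to $w-w_0-c\eta/8$.
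\end{proof}

Consider the classes $S^{-m}$ on $\mathbb B$, and put $S^{-m+}=\bigcap_{\varepsilon>0}S^{-m+\varepsilon}$. By the interpolation inequalities for derivatives, a function in $S^0$ belongs to $S^{-m+}$ as soon as it is $O(r^{-m+\varepsilon})$ for every $\varepsilon>0$.

\begin{lemma}\label{l_tr}
If $\varphi\in S^{-\delta}$ and $X\varphi\in S^{-m-1+}$ with $m>0$, then $\varphi\in S^{-m+}$.
\end{lemma}

\begin{proof}
For $v\neq0$, integrate along the half of the line $\bx+\tau v$ on which $r$ increases. This gives $\varphi=O(r^{-m+\varepsilon}/|v|)$, which suffices for $|v|\ge r^{-\varepsilon}$. For $|v|<r^{-\varepsilon}$, the $k$-th finite difference of $\varphi$ at $v$ with step $2r^{-\varepsilon}$ is $O(r^{-k\varepsilon})$, and its other nodes lie in the previous region. So $\varphi=O(r^{-m+2\varepsilon}+r^{-k\varepsilon})$ for all $k$.
\end{proof}

\subsection{Rigidity to all orders}
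Let $h(y)=(g_L)_K(y,y)$ and $w=L-h$. As $h$ is the second order Taylor polynomial of $L$ at $v=0$, we have $w=O(|v|^3)$.

\begin{thm}\label{t_hair}
If $\Ric=0$, then $L-h$ and the Ricci tensor of $h$ lie in $S^{-\infty}$, both on $\bar A_0$ and on the causal vectors of $L$.
\end{thm}

\begin{proof}
The causal cones of $L$ and $\eta$ differ by $O(r^{-\delta})$. By Taylor's formula, a function in $S^0$ which lies in $S^{-\infty}$ on one of them does so on the other. So $\Ric(L)\in S^{-\infty}$ on $\mathbb B$, and it suffices to work there.

Integrating the linearization of $\Ric$ along $h+tw$, $0\le t\le1$, we get
\[
4\Ric(h)-4\Ric(L)=\LL w+\mathcal Pw .
\]
Here $\mathcal P$ is a linear differential operator of order two in $x$, whose coefficient of $\partial_x^\alpha\partial_y^\beta$ lies in $S^{-\delta-2+|\alpha|}$. Apply $X\Delta-2D$. As $\Ric(h)$ is quadratic in $y$, \eqref{e_bianchi} gives
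\begin{equation}\label{e_key}
X^3\Delta^2w=\ell+E,\qquad E=-(X\Delta-2D)\big(\mathcal Pw+4\Ric(L)\big),
\end{equation}
with $\ell$ linear in $y$, hence affine in $v$. The left side is $O(|v|^3)$. Therefore $-\ell$ is the first order Taylor polynomial of $E$ at $v=0$.

Suppose that $w\in S^{-m}$, as holds for $m=\delta$. Then $E$ and $\ell$ lie in $S^{-m-\delta-3}$. Using Lemma \ref{l_tr} three times, $\Delta^2w\in S^{-m-\delta+}$. By Lemma \ref{l_liou} and interpolation, $w-\Pi w\in S^{-m-\delta+}$, where $\Pi$ is the $L^2(\mathbb B)$-projection onto quadratic forms. The second order Taylor polynomial of $w-\Pi w$ at $v=0$ is $-\Pi w$, so $w\in S^{-m-\delta+}$. By iteration $w\in S^{-\infty}$, and then $\Ric(h)\in S^{-\infty}$.
\end{proof}

\begin{cor}\label{c_birk}
If, in addition, $L$ is invariant under spatial rotations, then it differs from a Schwarzschild metric by an element of $S^{-\infty}$.
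\end{cor}

\begin{proof}
The metric $h$ is also invariant. Using the area radius as $r$ and shifting $x^0$ by a function of $r$,
\[
h=e^{\phi(r)}(1-2m(r)/r)\,dt^2-(1-2m(r)/r)^{-1}dr^2-r^2g_{S^2}.
\]
The derivatives $dm/dr$ and $d\phi/dr$ are combinations of components of the Einstein tensor with polynomially bounded coefficients. So $m$ and $\phi$ are constant modulo $S^{-\infty}$.
\end{proof}

\begin{rem}
Smoothness at the cone is essential for this argument. If $\xi$ is a lightlike covector, then $u=\eta^2/\xi(y)^3$ solves $\Delta u=0$ by \eqref{e_eta}. So $X(r^{-k}u)$ is a non-quadratic decaying solution of the linearized equation, which is singular in just one lightlike direction.
\end{rem}

\subsection{Exact rigidity}

\begin{defi}\label{d_tens}
$L$ is {\em tensorial} if $L(x,y)=\Lambda(\vartheta(x),y)$, where $\vartheta\in S^{-\delta}$ takes values in some $\R^N$ and $\Lambda$ is real analytic near $\{0\}\times\bar A_0$. It is {\em analytic at infinity} if it is a real analytic function of $(1/r,\bx/r,y)$ near $\{0\}\times S^2\times\bar A_0$.
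\end{defi}

The first class contains the proper metrics given by an analytic formula in finitely many tensor fields, such as metrics of $(\alpha,\beta)$ type. The components of $\vartheta$ are the deviations of these fields from their limits; they need not be analytic.

\begin{lemma}[see \cite{Sm}]\label{l_ft}
Let $\mathcal A(\partial)$ be a homogeneous matrix differential operator with constant coefficients on $\R^3$. If $\mathcal A(\xi)$ is injective for all $\xi\in\mathbb C^3\setminus\{0\}$, then $\nabla^k=\mathcal A'(\partial)\mathcal A(\partial)$ for some $k$ and some homogeneous $\mathcal A'$.
\end{lemma}

\begin{proof}
By the Nullstellensatz, the maximal minors of $\mathcal A(\xi)$ generate all the monomials of some degree $k$. Then use Cramer's rule.
\end{proof}

\begin{thm}\label{t_exact}
If $\Ric=0$ and $L$ is tensorial or analytic at infinity, then $L=h$ for large $r$.
\end{thm}

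\begin{proof}
The second case is immediate from Th.~\ref{t_hair}. In the first one, $w$ is an analytic function of $(\vartheta,v)$. Let $\mathcal I$ be the ideal of $\R\{\vartheta\}$ generated by all its $v$-derivatives at all the points of $\mathbb B$. Choose among them a minimal set of generators $F_\gamma=\lambda_\gamma w$, where each $\lambda_\gamma$ is a derivative at a point. If there are none, then $w=0$.

By Krull's intersection theorem, the germ of $w$ at each $(0,v_0)$ lies in the ideal generated by $\mathcal I$. A partition of unity in $v$ gives
\[
w=\sum_\gamma F_\gamma(\vartheta)\,e_\gamma(\vartheta,v)
\]
with smooth $e_\gamma$. Subtracting Taylor polynomials, we can assume $e_\gamma=O(|v|^3)$. Apply $\lambda_{\gamma'}$ and take Taylor series in $\vartheta$. The generators remain minimal over $\R[[\vartheta]]$, so the functions $e^0_\gamma=e_\gamma(0,\cdot)$ satisfy $\lambda_{\gamma'}e^0_\gamma=\delta_{\gamma\gamma'}$. They are thus independent modulo quadratic forms, and the $\Delta^2e_\gamma^0$ are independent by Lemma \ref{l_liou}.

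Choose finitely many interior points of $\mathbb B$ which determine the elements in the span of the functions $v^\alpha\Delta^2e^0_\gamma$, $|\alpha|=3$. For $\Phi=(\Phi_\gamma(x))$, let $\mathcal A(\partial)\Phi$ be the list of values of $\sum_\gamma(X^3\Phi_\gamma)\Delta^2e_\gamma^0$ at these points. Its symbol is injective for complex $\xi\ne0$, because $\xi\cdot v\neq0$ on a dense subset of $\mathbb B$.

Now let $\Phi_\gamma=F_\gamma\circ\vartheta$, which lies in $S^{-\infty}$ by Th.~\ref{t_hair}. For large $r$, $\Ric(L)$ vanishes near $v=0$ and near the chosen points. So \eqref{e_key}, together with the description of $\ell$, gives
\[
\mathcal A(\partial)\Phi=\sum_{|\alpha|\le3}c_\alpha(x)\,\partial^\alpha\Phi,\qquad c_\alpha\in S^{-\delta-3+|\alpha|}.
\]
By Lemma \ref{l_ft}, $r^k|\nabla^k\Phi|\le\mathrm{const}\,r^{-\delta}\sum_{i\le k}r^i|\nabla^i\Phi|$, and the top order term is absorbed for large $r$. Then $\mathcal N=\sum_{i<k}r^{2i}|\nabla^i\Phi|^2$ satisfies $|\partial_r\mathcal N|\le\mathrm{const}\,\mathcal N/r$. Along each ray, it either vanishes or is bounded below by a power of $r$. Hence $\Phi=0$, and so $w=0$.
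\end{proof}

\section{The variational equation}\label{s6}

We keep the notation of Section \ref{s5}. Assume that $L$ has an asymptotic expansion $L\sim\eta+\sum_{k\ge1}f_k$ in the classes $S^{-m}$, with $f_k$ homogeneous of degree $-k$ in $\bx$. Stationary vacuum ends in General Relativity have such expansions \cite{BS}.

\begin{thm}\label{t_PW}
If $\EE(L)=0$, there exist a stationary Lorentzian metric $h$, with Ricci tensor in $S^{-\infty}$, and a function $\varphi\in S^{-1}$ such that
\[
L-h-h^4\varphi\in S^{-\infty}\qquad\text{on }\bar A_0 .
\]
In particular, the cone structures of $L$ and $h$ agree to all orders in $1/r$.
\end{thm}

\subsection{The linear problem}
The linearization of $P_i$ at $\eta$ is $\frac14X\dv_i\Delta w$. So, by \eqref{e_comm} and \eqref{e_bianchi}, that of $4\EE$ is
\[
\MM=\eta\,(X^2\Delta^2+4XD\Delta+4D^2-4\Box\Delta)+6\LL .
\]
By \eqref{e_eta}, for $\varphi$ of degree $2-2k$,
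\begin{equation}\label{e_rec}
\begin{gathered}
\MM(\eta^k\varphi)=\alpha_k\eta^{k-1}X^2\varphi+\eta^k(\beta_kX^2\Delta\varphi+\cdots)+\eta^{k+1}(X^2\Delta^2\varphi+\cdots),\\
\alpha_k=8k(k-4)(2k^2-8k+5),\qquad\beta_k=6+8k(3-k),
\end{gathered}
\end{equation}
where the dots stand for terms with fewer $y$-derivatives.

The {\em symbol} of an operator is obtained by replacing $\partial_a$ with $\xi_a$, so that $X$ becomes $t=\xi\cdot\by$. On two-homogeneous functions, put
\[
W=X^2\Delta-4XD+6\Box-\eta(\Box\Delta-D^2).
\]
For $\xi=dx^3$, the symbol of $\Box$ is $-1$ and that of $-W$ is $E'(E'+1)-\eta'\Delta'$. Here $E'$, $\eta'$ and $\Delta'$ are the Euler operator, the Lorentzian form and the wave operator of $(y^0,y^1,y^2)$. This is the Casimir operator of the stabilizer $SO(1,2)$ of $\xi$. Consequently:
\begin{itemize}
\item $W$ commutes with $\MM$ and preserves divisibility by each power of $\eta$;
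\item $W(W-2\Box)(W-6\Box)$ annihilates the functions quadratic in $y$;
\item on $S^2$, the symbol of $-W$ is $\psi\mapsto t^4\Delta_S(\psi/t^2)$, which is conjugate to the Laplacian of the hyperbolic metric $t^{-2}g_{S^2}$.
\end{itemize}

For a function $\psi(x,\omega)$ on $(\R^3\setminus\{0\})\times S^2$, let $\deg\psi\le\infty$ be the supremum of the degrees of its spherical harmonics in $\omega$, with $\deg0=-\infty$. Call $\psi$ {\em $SO(3)$-finite} if its images under simultaneous rotations of $\bx$ and $\omega$ span a finite-dimensional space.

\begin{lemma}\label{l_deg}
Let $\psi$ be smooth, $SO(3)$-finite and homogeneous of negative degree in $\bx$. Then $\deg X^2\psi=\deg\psi+2$. If $\deg\psi\geq3$, then also $\deg(W-\kappa\Box)\psi=\deg\psi+2$ for all $\kappa\in\mathbb C$.
\end{lemma}

\begin{proof}
First let $l=\deg\psi$ be finite, and regard the top component $\psi_l$ as a harmonic polynomial in $v$. Modulo terms of lower degree, $(W-\kappa\Box)\psi=(l-1)(l-2)X^2\psi_l$. So it suffices to see that $X$ raises the degree. The map $\psi_l\mapsto X\psi_l\bmod|v|^2$ has injective symbol for complex $\xi\neq0$, since $|v|^2$ is irreducible and divides no non-zero harmonic polynomial. By Lemma \ref{l_ft} its kernel consists of polynomials in $\bx$, and $\psi_l$ is not one.

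It remains to show that $\deg\psi$ is finite if $\deg T\psi$ is, where $T$ is either operator. Extend $\psi$ and $T\psi$ across $\bx=0$ by taking finite parts in the radial variable. The error in the equation is supported at $0$ and $SO(3)$-finite, so it has finite degree. Thus the Fourier transform $\hat\psi(\xi,\cdot)$, which is smooth for $\xi\neq0$, is mapped by the symbol of $T$ to a polynomial on $S^2$ of bounded degree.

Take $\xi$ along the third axis. Then $\hat\psi$ is a finite sum of terms $(\omega_1\pm i\omega_2)^mp(\omega_3)$, with $p$ smooth on $[-1,1]$. If $T=X^2$, then $\omega_3^2p$ is a polynomial, and so is $p$. Otherwise, $p$ solves an equation with polynomial right side and leading term $\omega_3^2(1-\omega_3^2)p''$, whose singular points $0,\pm1,\infty$ are all regular. A smooth solution at a regular singular point is analytic. So $p$ is entire with polynomial growth, that is, a polynomial.

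By the formula for the top component, the degree of $\hat\psi(\xi,\cdot)$ is bounded independently of $\xi\ne0$. The higher harmonics of $\psi$ are therefore polynomials in $\bx$, and they vanish by homogeneity.
\end{proof}

\begin{prop}\label{p_PW}
Let $f$ be smooth on $(\R^3\setminus\{0\})\times\bar A_0$, homogeneous of negative degree in $\bx$ and of degree two in $y$. If $\MM f$ is quadratic in $y$ modulo $\eta^4$, then so is $f$.
\end{prop}

\begin{proof}
Projecting on isotypic components, we can assume that $f$ is $SO(3)$-finite.

Consider first the symbol of $\MM$ where $t\neq0$. We have $(\alpha_0,\dots,\alpha_4)=(0,24,96,24,0)$. So any two-homogeneous $\psi$ on $\C_0$ has an extension $\tilde\psi$, unique modulo $\eta^4$, with $\MM\tilde\psi=O(\eta^3)$. Moreover, $\mathcal O\psi=\eta^{-3}\MM\tilde\psi|_{\C_0}$ depends only on $\psi$. As $(\beta_0,\dots,\beta_3)=(6,22,22,6)$, \eqref{e_rec} gives, keeping the highest derivatives,
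\[
\tilde\psi=\Big(1-\frac{\eta\Delta}4+\frac{3\eta^2\Delta^2}{64}-\frac{25\eta^3\Delta^3}{768}\Big)\psi+\cdots,\qquad\mathcal O=-\frac{19}{128}\,t^2\Delta_S^4+\cdots .
\]
The operator $t^6\mathcal O$ preserves two-homogeneity, has degree $8$ in $\xi$, and commutes with the stabilizer of $\xi$. Invariant differential operators on the hyperbolic plane are polynomials in the Laplacian. Hence $t^6\mathcal O$ is a non-zero multiple of the symbol of $\prod_{i=1}^4(W-\kappa_i\Box)$, for some $\kappa_i\in\mathbb C$.

This elimination divides only by $t$. After multiplication by a power of $t$, it becomes an identity between differential operators. Also, $X$ is injective on decaying functions on $\C_0$. So a decaying $f'$ with $\MM f'=O(\eta^4)$ satisfies $\prod_i(W-\kappa_i\Box)f'=0$ on $\C_0$. This applies to $f'=W(W-2\Box)(W-6\Box)f$. By Lemma \ref{l_deg}, $\deg f|_{S^2}\le2$; that is, $f$ is quadratic on $\C_0$.

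The operator $\MM$ preserves quadratic forms, so we may subtract one and assume $f=\eta\varphi_1$. By \eqref{e_rec}, $\deg X^2\varphi_1\le2$ on $S^2$. By Lemma \ref{l_deg}, $\varphi_1|_{S^2}$ depends only on $x$. Subtracting again, $f=\eta^2\varphi_2$. Now the quadratic form congruent to $\MM f$ vanishes on $\C_0$, so it is $c(x)\eta$, with $96X^2\varphi_2=c$ on $S^2$. Lemma \ref{l_deg} gives $\varphi_2|_{S^2}=0$ and $c=0$. Finally $f=\eta^3\varphi_3$ with $X^2\varphi_3=0$ on $S^2$, so $f=O(\eta^4)$.
\end{proof}

\subsection{The nonlinear problem}

\begin{lemma}\label{l_nl}
Let $h$ be a Lorentzian metric and let $\varphi$ be smooth of degree $-6$. There is a universal constant $c$ such that, near the cone of $h$,
\[
\EE(h+h^4\varphi)=\EE(h)+c\,h^3\varphi\Ric(h)+O(h^4).
\]
\end{lemma}

\begin{proof}
Write $\EE$ using the Levi-Civita connection of $h$, and expand the inverse fundamental tensor in a Neumann series. Modulo any given power of $h$, the difference $\EE(h+h^4\varphi)-\EE(h)$ becomes a universal combination of terms $h^aT$. Each $T$ is a complete contraction of $b$ factors $y$ and $d\ge1$ factors $\varphi$, the latter carrying $e$ vertical derivatives in all. It also contains either two horizontal derivatives or one curvature tensor.

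Absorbing factors $h$ and using Euler's identity, we can assume that no $y$ is contracted with another $y$ or with a vertical derivative. Then $b\le2$, by the symmetries of the curvature tensor. Homogeneity gives $2a+b-6d-e=2$. So $a\geq4$ unless $a=3$, $d=1$, $e=0$ and $b=2$. The only such terms are $h^3\varphi\Ric(h)$ and $h^3y^iy^j\nabla_i\nabla_j\varphi$, and the coefficient of the latter is $\alpha_4/4=0$.
\end{proof}

\begin{proof}[Proof of Th.~\ref{t_PW}]
We work with formal series in $1/r$ whose coefficients are smooth on $\bar A_0$; the series $\EE(L)$ is zero. Suppose that
\[
L=h+h^4\varphi+f+O(r^{-k-1}),
\]
with $h=\eta+O(1/r)$ quadratic, $\varphi=O(1/r)$, and $f$ homogeneous of degree $-k$. This holds for $k=1$. By Lemma \ref{l_nl}, for some series $\psi$,
\begin{equation}\label{e_ind}
\EE(h)+c\,h^3\varphi\Ric(h)+h^4\psi=-\tfrac14\MM f+O(r^{-k-3}).
\end{equation}
The function $\EE(h)=2\operatorname{Scal}(h)\,h-6\Ric(h)$ is quadratic in $y$ and determines $\Ric(h)$. No non-zero quadratic form is divisible by $\eta^3$, so its leading term cannot cancel on the left side of \eqref{e_ind}. Hence $\EE(h)$ and $\Ric(h)$ are $O(r^{-k-2})$. Then the second term in \eqref{e_ind} is $O(r^{-k-3})$, and $\psi=O(r^{-k-2})$.

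It follows that $\MM f$ is quadratic modulo $\eta^4$. By Prop.~\ref{p_PW}, $f=h_k+\eta^4\varphi_k$ with $h_k$ quadratic. Replacing $h$ and $\varphi$ with $h+h_k$ and $\varphi+\varphi_k$ completes the induction step. Borel's lemma provides actual $h$ and $\varphi$ with the resulting expansions.
\end{proof}

\appendix
\section{Comparison with previous results}\label{s_app}

\subsection{Rigidity results}
In \cite{VPC}, it is proved that a spherically symmetric, Ricci-flat Berwald spacetime is flat or Lorentzian. That result is local and needs neither stationarity nor asymptotic conditions. Th.~\ref{t_main} assumes these two, and dispenses with the Berwald condition and with spherical symmetry. Divisibility by $L$ and the maximum principle in the fibers were used in \cite{JSV,PV} to simplify the field equations. Lemma \ref{l_liou} applies tools of the same kind to the metric itself.

\subsection{Non-Lorentzian solutions}
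Perturbative modifications of the Schwarzschild field appear in \cite{Ru,PW}. The exact Ricci-flat solutions of Li and Chang \cite{LC} contain the square of a non-Riemannian Finsler metric on $S^2$, so they are not smooth at radial vectors. Spherically symmetric Berwald solutions of \eqref{e_PW} which are not Ricci-flat are found in \cite{VBP}; by \cite[Theorem C]{JSV}, they cannot be proper. Our results indicate that such features are unavoidable. A massive stationary Ricci-flat field with a Finslerian term at some finite order must either be non-smooth at some causal direction or violate the decay in Def.~\ref{d_end}, which includes all the $y$-derivatives.

\subsection{Lorentz invariance}
Hertzberg and Sandora \cite{HS} derived the relativistic dispersion relation from the consistency of soft graviton amplitudes, in rotationally invariant quantum theories. Th.~\ref{t_lorentz} is a classical geometric statement in the same spirit, in which rotational invariance is also a conclusion. Finally, Bogoslovsky's norms, which underlie Very Special Relativity \cite{GGP}, are steep and admit no $SO(3)$ symmetry. By Th.~\ref{t_iso}, they are not the model of any massive Ricci-flat stationary end.

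\end{document}
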